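\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\def\P{\mathbb P}\def\E{\mathbb E}\def\F{\mathbb F}\def\G{\mathbb G}
\def\Pc{\mathcal P}\def\Fc{\mathcal F}\def\Ec{\mathcal E}\def\Yc{\mathcal Y}\def\Tc{\mathcal T}
\def\Fh{\widehat F}\def\ah{\widehat a}\def\eps{\varepsilon}\def\1{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{Second-order BSDEs between arbitrary c\`adl\`ag obstacles\\ and robust Dynkin games}
\author{Claude}
\date{Autonomous unpublished manuscript}
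\maketitle

\begin{abstract}
We prove existence and uniqueness for doubly reflected second-order BSDEs whose obstacles are any two ordered, adapted, c\`adl\`ag processes satisfying an integrability condition. Neither obstacle has to be a semimartingale, the obstacles may touch, Mokobodzki's condition may fail, and the data are only Borel measurable in $\omega$. This removes the structural hypotheses from the theorem of Matoussi, Piozin and Possama\"i \cite{MPP}. The equation is imposed away from the upper obstacle, and an example shows that it cannot hold globally in general. When the upper obstacle is a semimartingale, we recover the global equation with a bound on the total variation of its finite variation part. As applications, we prove that the robust Dynkin game has a value and we identify the superhedging price of a game option under volatility uncertainty.
\end{abstract}

\section{Introduction}

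Backward stochastic differential equations (BSDEs) with a Lipschitz generator were solved by Pardoux and Peng \cite{PP}. El Karoui et al.\ \cite{EKPPQ} added one obstacle, and Cvitani\'c and Karatzas \cite{CK} added a second. A doubly reflected BSDE (DRBSDE) reads
$$y_t=\xi+\int_t^Tf_s(y_s,z_s)ds-\int_t^Tz_s\cdot dB_s+\int_t^T(dk^-_s-dk^+_s),\qquad L\le y\le S,$$
where the non-decreasing processes $k^-$ and $k^+$ act only when $y$ touches $L$ and $S$, respectively. Its solution is the value of a Dynkin game. Solvability requires a semimartingale between the obstacles, which is Mokobodzki's condition. Hamad\`ene and Hassani \cite{HH} showed that complete separation of the obstacles is sufficient. Klimsiak \cite{Kl} and Klimsiak and Rzymowski \cite{KR} then dispensed with both conditions by admitting solutions that are not semimartingales.

Second-order BSDEs (2BSDEs), in the form given by Soner, Touzi and Zhang \cite{STZ}, hold simultaneously under a non-dominated family $\Pc$ of probability measures. Matoussi, Possama\"i and Zhou \cite{MPZ} treated a lower obstacle. Matoussi, Piozin and Possama\"i \cite{MPP} proved wellposedness with two obstacles (2DRBSDEs) under three hypotheses:
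\begin{itemize}
\item[(a)] $S$ is a semimartingale under every $\P\in\Pc$;
\item[(b)] $L<S$ and $L_-<S_-$;
\item[(c)] the generator and the obstacles are uniformly continuous in $\omega$, and $\xi$ is a limit of uniformly continuous functions.
\end{itemize}
The corrigendum \cite{Cor} modified the minimum condition of these two papers and gave up the estimate on the total variation of the finite variation part. Hypothesis (c) can be relaxed by the measurable selection method of Possama\"i, Tan and Zhou \cite{PTZ}; see \cite[Section 4.3]{Cor} and \cite{No}. To our knowledge, (a) has remained in all later existence results, including those for $G$-BSDEs \cite{LP,LS,LN}. The recent aggregation theorems for measurable data concern a lower obstacle alone \cite{Ro} or no obstacle \cite{PRS}.

Our first aim is to remove (a), (b) and (c) together. Theorem \ref{main} gives existence, uniqueness and the representation of the solution as a supremum over $\Pc$, for arbitrary c\`adl\`ag obstacles $L\le S$. The notion of solution has to be enlarged for this. Proposition \ref{example} exhibits bounded, uniformly continuous, completely separated obstacles, with $L$ constant, for which the supremum is not a semimartingale. We therefore impose the equation only while $Y$ stays away from $S$, and the minimum condition only while $Y$ stays away from $L$. In contrast with \cite{MPP,Cor}, this minimum condition does not refer to the solutions of auxiliary DRBSDEs. Under (a) alone, Theorem \ref{semimart} recovers the global equation and restores the total variation estimate.

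Our second aim concerns two questions left open in \cite{MPP}: a min-max identity for Dynkin games under uncertainty, which is assumed there, and the minimality of the proposed superhedging price of a game option. For uniformly continuous payoffs and linear expectations, the identity was proved by Bayraktar and Yao \cite{BY}, following Nutz and Zhang \cite{NZ}. Those papers also obtain exactly optimal stopping times of the raw filtration. The hedging duality is known in discrete time \cite{Do} and for regular Markovian payoffs \cite{DG}. We prove both statements for Borel c\`adl\`ag payoffs and a nonlinear generator. Our stopping times are $\eps$-optimal and belong to the right-continuous completed filtration.

We take the $\eps$-hitting times from Lepeltier and Maingueneau \cite{LM}, the idea of local solutions and the two-sided penalisation from \cite{HH,Kl,KR}, and the measurable selection framework from \cite{NvH,PTZ}. Two further arguments are needed. The first constructs $Y$, under each measure, as an increasing limit of c\`adl\`ag processes, without any semimartingale decomposition of $S$. The second proves the minimum condition by switching measures at successive stopping times. Successive stopping times also appear in \cite{ETZ,Cor}, where they are controlled by the regularity of the obstacle. Here each switch produces a definite gain, and the total gain is bounded.

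Section \ref{s2} sets up the problem. Section \ref{s3} contains uniqueness and the estimates, and Section \ref{s4} the construction and the main theorem. Section \ref{s5} treats the applications. The Appendix proves the results we need under a single measure.

\section{Definitions and notations}\label{s2}

\subsection{The stochastic framework}

Let $\Omega$ be the space of continuous paths $\omega:[0,T]\to\mathbb R^d$ with $\omega_0=0$. Let $B$ be the coordinate process, $\F=(\Fc_t)$ its raw filtration, and $\F^+$ the right limit of $\F$, with $\Fc_T^+=\Fc_T$. We write $\ah$ for the pathwise defined density of $\langle B\rangle$. Let $\overline\Pc(t,\omega)$ be the set of probability measures under which $B=\omega$ on $[0,t]$ and, on $[t,T]$, $B$ is a local martingale with absolutely continuous quadratic variation and positive definite $\ah$. As in \cite{MPP}, we do not consider drifts or degenerate volatilities. Unlike \cite{MPP}, we do not assume the martingale representation property.

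The usual augmentation of $\F$ under $\P$ is $\F^\P$, and $\E^\P_\theta:=\E^\P[\,\cdot\,|\Fc^\P_\theta]$. Conditioning on the raw $\sigma$-field $\Fc_t$ is always written in full. Since paths are continuous, $\Fc^\P_{t-}$ is the completion of $\Fc_t$ for $t>0$. All stopping times take values in $[0,T]$.

\subsection{Generator and measures}

We use the standard conditions of \cite{NvH,PTZ} on a family of sets $\Pc(t,\omega)\subset\overline\Pc(t,\omega)$, and we write $\Pc:=\Pc(0,\omega)$.

\begin{Assumption}\label{aP}
(i) $\Pc\neq\emptyset$, $\Pc(t,\omega)=\Pc(t,\omega_{\cdot\wedge t})$, and $\{(t,\omega,\P):\P\in\Pc(t,\omega)\}$ is analytic.

(ii) Let $\P\in\Pc(t,\omega)$ and let $\vartheta\ge t$ be an $\F$-stopping time. The regular conditional distributions given $\Fc_\vartheta$ satisfy $\P^\vartheta_w\in\Pc(\vartheta(w),w)$ for $\P$-a.e.\ $w$.

(iii) In the same situation, if $\nu$ is an $\Fc_\vartheta$-measurable kernel with $\nu(w)\in\Pc(\vartheta(w),w)$ for $\P$-a.e.\ $w$, then $\P\otimes_\vartheta\nu:=\int\nu(w)\P(dw)$ belongs to $\Pc(t,\omega)$.
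\end{Assumption}

For example, one may take all measures with $\ah$ in a given Borel set of positive definite matrices, either in the weak formulation \cite{NvH} or in the strong formulation of \cite{MPP} (see \cite{NN}).

\begin{Assumption}\label{aF}
The map $F_t(\omega,y,z,a)$ is real-valued, Borel, and $\F$-progressive in $(t,\omega)$, and for some $\mu\ge0$,
$$|F_t(\omega,y,z,a)-F_t(\omega,y',z',a)|\le\mu\big(|y-y'|+|a^{1/2}(z-z')|\big).$$
\end{Assumption}

Put $\Fh_t(y,z):=F_t(y,z,\ah_t)$ and $\Fh^0_t:=\Fh_t(0,0)$. Constants $C$ depend only on $T$, $\mu$, $d$ and the exponents involved.

A set is polar if it is null for every $\P\in\Pc$, and a property holds quasi-surely (q.s.) if it holds outside a polar set. Let $\Fc_t^*$ be the universal completion of $\Fc_t$. Let $\G$ be the right limit of the filtration generated by $(\Fc^*_t)$ and the polar sets, and let $\Tc_t$ be the set of $\G$-stopping times with values in $[t,T]$. For an $\F^+$-stopping time $\theta$, put
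$$\Pc_\theta(\P):=\{\P'\in\Pc:\ \P'=\P\text{ on }\Fc^+_\theta\}.$$
The filtration $\G$ is contained in the usual augmentation of $\F$ under any countable mixture of elements of $\Pc$. Hence $\G$-stopping times and $\G$-adapted c\`adl\`ag processes have $\F^+$-versions common to countably many given measures. We use such versions without comment. Essential extrema over $\Pc_\theta(\P)$ are taken under $\P$.

\subsection{Spaces and nonlinear evaluations}

Fix $\P$ and $q>1$. Relative to $\F^\P$, we use the following spaces.
\begin{itemize}
\item $\mathbb D^q(\P)$: adapted c\`adl\`ag $U$ with $\sup|U|\in L^q$.
\item $\mathbb H^q(\P)$: predictable $Z$ with $(\int_0^T|\ah_s^{1/2}Z_s|^2ds)^{1/2}\in L^q$.
\item $\mathbb M^q(\P)$: martingales $M\in\mathbb D^q(\P)$ with $M_0=0$ and $[M,B]=0$.
\item $\mathbb I^q(\P)$: predictable non-decreasing $K\in\mathbb D^q(\P)$ with $K_0=0$.
\end{itemize}
The space $\mathbb D^q$ consists of the $\G$-adapted, q.s.\ c\`adl\`ag processes with $\|Y\|_{\mathbb D^q}:=\sup_{\P\in\Pc}\|Y\|_{\mathbb D^q(\P)}<\infty$.

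A \emph{generator} is a progressive function $g$, Lipschitz in $(y,\ah^{1/2}z)$, with $g(0,0)\in L^q(ds\otimes\P)$. We consider equations of the form
\begin{equation}\label{gen}
dU_s=-g_s(U_s,Z_s)ds+Z_s\cdot dB_s+dM_s-dV_s,\qquad (U,Z,M)\in\mathbb D^q(\P)\times\mathbb H^q(\P)\times\mathbb M^q(\P).
\end{equation}
Since $\int\ah^{-1/2}dB$ is a Brownian motion, the following known results apply.

\medskip\noindent\textbf{(B1) Existence} \cite{BPTZ}. For a stopping time $\rho$ and $\eta\in L^q(\Fc^\P_\rho)$, equation \eqref{gen} has a unique solution on $[0,\rho]$ with $V=0$ and $U_\rho=\eta$. We write $\Ec^g_{\theta,\rho}[\eta]:=U_\theta$. For $g=\Fh$ we write $\Ec^\P$, or simply $\Ec$. If $L$ is adapted and c\`adl\`ag with $\sup L^+\in L^q$, and $\eta\in L^q(\Fc_t^\P)$ satisfies $\eta\ge L_t$, then \eqref{gen} has a unique solution on $[0,t]$ with $U_t=\eta$, $U\ge L$, $V\in\mathbb I^q(\P)$ and $\int(U_--L_-)dV=0$.

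\medskip\noindent\textbf{(B2) Linearisation.} Let $U^1,U^2$ satisfy \eqref{gen} on $[\theta,\rho]$, where $V^1,V^2$ are predictable with variation in $L^q$. By It\^o's formula,
\begin{equation}\label{lin}
U^1_\theta-U^2_\theta=\E_\theta\Big[\Gamma_\rho(U^1_\rho-U^2_\rho)+\int_\theta^\rho\Gamma_s\,d(V^1-V^2)_s\Big].
\end{equation}
Here $\Gamma$ is positive, continuous and adapted, and $\E_\theta[\sup\Gamma^m+\sup\Gamma^{-m}]$ is bounded in terms of $m$, $T$ and the Lipschitz constant of $g$. In particular $\Ec^g$ is monotone in $\eta$ and in $g$, and for $1<r\le q$,
\begin{equation}\label{lip}
|\Ec_{\theta,\rho}[\eta]-\Ec_{\theta,\rho}[\eta']|\le C\,\E_\theta[|\eta-\eta'|^r]^{1/r},\qquad
|\Ec_{\theta,\rho}[\eta]|\le C\,\E_\theta\Big[\Big(|\eta|+\int_\theta^\rho|\Fh^0_s|ds\Big)^r\Big]^{1/r}.
\end{equation}

\noindent\textbf{(B3) Doob--Meyer--Mertens decomposition} \cite[Proposition 3.1, Theorem 3.1]{BPT}, \cite[Theorem 2.1]{BPTZ}. An optional process $U$ with $\sup|U|\in L^q$ is a \emph{$g$-supermartingale} if $U_\theta\ge\Ec^g_{\theta,\rho}[U_\rho]$ for all stopping times $\theta\le\rho$. Such a process has left and right limits, and $U_{s+}\le U_s$. If it is c\`adl\`ag, it satisfies \eqref{gen} for a unique $(Z,M,V)$ with $V\in\mathbb I^q(\P)$, and
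$$\|Z\|_{\mathbb H^q(\P)}+\|M\|_{\mathbb D^q(\P)}+\|V_T\|_{L^q}\le C\big(\|U\|_{\mathbb D^q(\P)}+\|g(0,0)\|_{L^q(ds\otimes\P)}\big).$$
The same holds on a stochastic interval $[\theta,\rho]$: use the generator $g\1_{]\theta,\rho]}$, and extend $U$ by $\E_s[U_\theta]$ before $\theta$ and by $U_\rho$ after $\rho$. Submartingales are defined symmetrically.

\medskip
By uniqueness, $\Ec^g$ is time consistent and \emph{local}. That is, on a set $A\in\Fc_\theta^+$, the value $\Ec^g_{\theta,\rho}[\eta]$ depends only on the data on $A$ and on the restriction of $\P$ to $A\cap\Fc^+_\rho$. If $\rho=t$ is deterministic and $\eta$ is $\Fc_t$-measurable, the restriction to $A\cap\Fc_t$ suffices.

\subsection{Obstacles and definition}

\begin{Assumption}\label{aO}
(i) $\xi$ is $\Fc_T$-measurable. The processes $L$ and $S$ are real-valued, $\F$-adapted and c\`adl\`ag, with $L\le S$ and $L_T\le\xi\le S_T$.

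(ii) For some $p>1$ and all $(t,\omega)$,
$$\sup_{\P\in\Pc(t,\omega)}\E^\P\Big[|\xi|^p+\int_t^T|\Fh^0_s|^pds+\sup_{t\le s\le T}(L_s^+)^p+\sup_{t\le s\le T}(S_s^-)^p\Big]<\infty.$$
\end{Assumption}

Assumptions \ref{aP}, \ref{aF} and \ref{aO} are in force from now on. Set
$$\Lambda:=|\xi|+\int_0^T|\Fh^0_s|ds+\sup L^++\sup S^-,\qquad \Theta:=\sup_{\P\in\Pc}\E^\P[\Lambda^p].$$
For a c\`adl\`ag process $U$, a stopping time $\theta$ and $\eps>0$, let
$$\tau^\eps_\theta(U):=\inf\{s\ge\theta:U_s>S_s-\eps\}\wedge T,\qquad
\sigma^\eps_\theta(U):=\inf\{s\ge\theta:U_s<L_s+\eps\}\wedge T.$$

\begin{Definition}\label{def}
Let $Y\in\mathbb D^q$ for some $q\in(1,p]$, and let $Z$ be $\G$-predictable. The pair $(Y,Z)$ \emph{solves the 2DRBSDE} with data $(\xi,F,L,S)$ if the following conditions hold.
\begin{itemize}
\item[(i)] $Y_T=\xi$ and $L\le Y\le S$, q.s.
\item[(ii)] For every $\P\in\Pc$, every $\F^\P$-stopping time $\theta$ and every $\eps>0$, with $\tau:=\tau_\theta^\eps(Y)$, we have $Z\1_{]\theta,\tau]}\in\mathbb H^q(\P)$, and there are $M\in\mathbb M^q(\P)$ and $K\in\mathbb I^q(\P)$ such that $\P$-a.s.
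$$Y_s=Y_\tau+\int_s^\tau\Fh_u(Y_u,Z_u)du-\int_s^\tau Z_u\cdot dB_u-\int_s^\tau dM_u+K_\tau-K_s,\qquad\theta\le s\le\tau.$$
\item[(iii)] For every $\P\in\Pc$, $t\in[0,T]$ and $\eps>0$, with $\sigma:=\sigma_t^\eps(Y)$, the minimum condition holds:
\begin{equation}\label{min}
\essinf_{\P'\in\Pc_t(\P)}\ \esssup_{\rho\in\Tc_t}\Big(Y_t-\Ec^{\P'}_{t,\rho\wedge\sigma}[Y_{\rho\wedge\sigma}]\Big)=0,\qquad\P\text{-a.s.}
\end{equation}
\end{itemize}
\end{Definition}

\begin{Remark}\label{cover}
Each interval $]\theta,\tau^\eps_\theta(Y)]$ is contained in $\{Y_-<S_-\}$. Countably many of them, with $\theta$ dyadic and $\eps=1/n$, cover this set. So (ii) says that $Y$ solves a 2BSDE locally on $\{Y_-<S_-\}$. If $Y$ satisfies \eqref{gen} on $[0,T]$ under each $\P'$, then by \eqref{lin} the bracket in \eqref{min} equals $\E^{\P'}_t[\int_t^{\rho\wedge\sigma}\Gamma dV^{\P'}]$. Thus (iii) says that, under a nearly optimal measure, $V$ does not push $Y$ upwards on average before $Y$ approaches $L$.
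\end{Remark}

\subsection{The case of a single measure}

Under a fixed $\P$, call $U\in\mathbb D^q(\P)$ a \emph{supermartingale off $S$} if it is an $\Fh$-supermartingale on every interval $[\theta,\tau_\theta^\eps(U)]$. Call it a \emph{submartingale off $L$} if it is an $\Fh$-submartingale on every interval $[\theta,\sigma_\theta^\eps(U)]$. On a horizon $t<T$, replace $T$ by $t$ in these definitions.

The next result is close to those of \cite{Kl,KR}, and we claim no novelty for it. The Appendix proves it in the form we need.

\begin{Proposition}\label{one}
Let $\P\in\Pc$, $t\in(0,T]$ and $1<r\le q\le p$. Let $\eta\in L^q(\Fc^\P_t)$ with $L_t\le\eta\le S_t$. There is a unique process $\Yc^\P(t,\eta)\in\mathbb D^q(\P)$ on $[0,t]$ which lies between $L$ and $S$, ends at $\eta$, and is both a supermartingale off $S$ and a submartingale off $L$. Moreover:
\begin{itemize}
\item[(i)] It is the pointwise limit of the solutions $y^n$ of the BSDEs with terminal value $\eta$ and generators $\Fh+n(L-y)^+-n(y-S)^+$, and $|y^n_s|\le C\,\E_s[(\Lambda+|\eta|)^r]^{1/r}$.
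\item[(ii)] $(\Yc^\P_\theta(t,\eta)-\Yc^\P_\theta(t,\eta'))^+\le C\,\E_\theta[((\eta-\eta')^+)^r]^{1/r}$.
\item[(iii)] For $s<u\le t$, $\ \Yc^\P_s(t,\eta)=\Yc^\P_s\big(u,\E^\P[\Yc^\P_u(t,\eta)|\Fc_u]\big)$.
\item[(iv)] If $\eta$ is $\Fc_t$-measurable, then $\Yc^\P_{t-}(t,\eta)\ge\eta\wedge S_{t-}$.
\end{itemize}
\end{Proposition}

We put $y^\P:=\Yc^\P(T,\xi)$. For $\P\in\Pc(t,\omega)$, we define $y^\P$ in the same way on $[t,T]$. By (i), $\Yc^\P$ is local in the same sense as $\Ec^\P$, and Doob's inequality gives
\begin{equation}\label{ybound}
\E^\P[\sup|y^\P|^p]\le C\Theta,\qquad\P\in\Pc.
\end{equation}
If the classical DRBSDE under $\P$ has a solution in these spaces, its Skorokhod conditions show that this solution is $y^\P$.

\section{Uniqueness and estimates}\label{s3}

\subsection{Comparison}

\begin{Theorem}\label{uniq}
Let $(Y,Z)$ and $(Y',Z')$ be solutions for the data $(\xi,F,L,S)$ and $(\xi',F',L',S')$, with $F\le F'$. Put $\Delta:=(\xi-\xi')^++\sup(L-L')^++\sup(S-S')^+$. Then for $r>1$, $t\in[0,T]$ and $\P\in\Pc$,
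$$(Y_t-Y'_t)^+\le C\esssup_{\P'\in\Pc_t(\P)}\E^{\P'}_t[\Delta^r]^{1/r},\qquad\P\text{-a.s.}$$
In particular, for given data, $Y$ is unique q.s., and $Z$ is unique $ds\otimes\P$-a.e.\ on $\{Y_-<S_-\}$ for every $\P\in\Pc$.
\end{Theorem}

\begin{proof}
Let $\rho:=\sigma_t^\eps(Y)\wedge\tau_t^\eps(Y')$, the second time being defined with $S'$. By right-continuity, at least one of the following holds:
$$\rho=T,\qquad Y_\rho\le L_\rho+\eps,\qquad Y'_\rho\ge S'_\rho-\eps.$$
Since $Y'\ge L'$ and $Y\le S$, each case gives $Y_\rho\le Y'_\rho+\Delta+\eps$. Let $\P'\in\Pc_t(\P)$. Condition (ii) for $Y'$ and $F\le F'$ give $\Ec^{\P'}_{t,\rho}[Y'_\rho]\le Y'_t$. By \eqref{lin},
$$\Ec^{\P'}_{t,\rho}[Y_\rho]\le Y'_t+C\eps+C\,\E^{\P'}_t[\Delta^r]^{1/r}.$$
The time $\rho$ does not depend on $\P'$, so \eqref{min} implies $Y_t\le\esssup_{\P'}\Ec^{\P'}_{t,\rho}[Y_\rho]$. Let $\eps\to0$. Finally, $d[Y,B]=\ah Z\,ds$ on the intervals of Remark \ref{cover}, which determines $Z$ there.
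\end{proof}

\subsection{The global equation and a priori estimates}

\begin{Theorem}\label{semimart}
Let $(Y,Z)$ be a solution with $Y\in\mathbb D^q$, and let $\P\in\Pc$. Suppose that some $H\in\mathbb D^q(\P)$ satisfies $Y\le H\le S$ and
$$dH=\zeta\cdot dB+dN+dA,$$
where $\zeta\in\mathbb H^q(\P)$, $N\in\mathbb M^q(\P)$, and $A$ is predictable with variation in $L^q(\P)$. Let $D$ be the positive variation of $A+\int_0^\cdot\Fh_s(H_s,\zeta_s)ds$. Then, after a modification of $Z$ on $\{Y_-=S_-\}$,
\begin{equation}\label{global}
Y_t=\xi+\int_t^T\Fh_s(Y_s,Z_s)ds-\int_t^TZ_s\cdot dB_s-\int_t^TdM^\P_s+V^\P_T-V^\P_t,\qquad0\le t\le T,\quad\P\text{-a.s.}
\end{equation}
Here $M^\P\in\mathbb M^q(\P)$, and $V^\P$ is predictable with finite variation. The negative variation of $V^\P$ is dominated, as a measure, by $\1_{\{Y_-=S_-\}}dD$, and
$$\|Z\|_{\mathbb H^q(\P)}+\|M^\P\|_{\mathbb D^q(\P)}+\|\mathrm{Var}_{0,T}(V^\P)\|_{L^q(\P)}\le C\big(\|Y\|_{\mathbb D^q(\P)}+\|\Fh^0\|_{L^q(ds\otimes\P)}+\|D_T\|_{L^q(\P)}\big).$$
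\end{Theorem}

\begin{proof}
We have $D\in\mathbb I^q(\P)$. Put $g_s(y,z):=\Fh_s(y+D_s,z)$. By the choice of $D$, the process $H-D$ is a $g$-supermartingale on $[0,T]$. By Definition \ref{def}(ii), $Y-D$ is a $g$-supermartingale on each interval $[\theta,\tau^\eps_\theta(Y)]$.

Apply Lemma \ref{wedge} with $(g,S-D)$ in place of $(\Fh,S)$. It shows that $Y-D=(Y-D)\wedge(H-D)$ is a $g$-supermartingale on $[0,T]$. Let $\widetilde K$ be its non-decreasing part from (B3). Then \eqref{global} holds with $V^\P:=\widetilde K-D$, and the estimate follows from (B3). On the intervals of Remark \ref{cover}, uniqueness of the decomposition identifies the integrand with $Z$ and gives $dV^\P=dK\ge0$. Elsewhere, $dV^\P\ge-dD$.
\end{proof}

The existence of $H$ is also necessary for \eqref{global} with these integrability properties, as $H=Y$ shows. The case of interest is $H=S$. No separation of the obstacles is needed.

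\section{Construction of the solution}\label{s4}

Let $\mathbb T_k:=\{i2^{-k}T:0\le i\le2^k\}$ and $\mathbb T:=\bigcup_k\mathbb T_k$. Throughout this section, $1<r<q<p$.

\subsection{The value function}

We use the following result on non-reflected BSDEs from \cite[Section 2]{PTZ}. Consider a Borel terminal value and a Borel Lipschitz generator as in Assumption \ref{aF}, both $p$-integrable as in Assumption \ref{aO}(ii). Let $U^\P$ be the solution under $\P$, and fix $t$. Then $(\omega,\P)\mapsto\E^\P[U_t^\P]$ is Borel on $\{(\omega,\P):\P\in\Pc(t,\omega)\}$. Moreover, for $\P\in\Pc$, its value at $(\omega,\P^t_\omega)$ equals $\E^\P[U^\P_t|\Fc_t](\omega)$ for $\P$-a.e.\ $\omega$.

This applies to the penalised equations of Proposition \ref{one}(i). By dominated convergence, both properties pass to $\Phi_t(\P):=\E^\P[y_t^\P]$. Define
$$v_t(\omega):=\sup_{\P\in\Pc(t,\omega)}\Phi_t(\P),\qquad t\in\mathbb T.$$
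By \cite[Proposition 7.47]{BS}, $v_t$ is upper semianalytic. It depends only on $\omega_{\cdot\wedge t}$, so it is $\Fc_t^*$-measurable. Quasi-surely, $\Pc(t,\omega)\ne\emptyset$, $L_t\le v_t\le S_t$ and $v_T=\xi$. By Assumption \ref{aP}(ii),
\begin{equation}\label{below}
\E^\P[y_t^\P|\Fc_t]\le v_t,\qquad\P\text{-a.s.},\quad\P\in\Pc.
\end{equation}

\begin{Lemma}\label{paste}
Let $\P\in\Pc$ and $\delta>0$, and let $\vartheta$ be a $\mathbb T_k$-valued $\F$-stopping time. There is $\P'\in\Pc$, equal to $\P$ on $\Fc_\vartheta$, such that
$$v_t-\delta\le\E^{\P'}[y_t^{\P'}|\Fc_t]\le v_t\quad\text{a.s.\ on }\{\vartheta=t\},\qquad t\in\mathbb T_k.$$
\end{Lemma}

\begin{proof}
By \cite[Proposition 7.50]{BS}, there is an $\Fc_t^*$-measurable selector $\nu_t(\omega)\in\Pc(t,\omega)$ with $\Phi_t(\nu_t)\ge v_t-\delta$, defined wherever $\Pc(t,\omega)\neq\emptyset$. After a modification on a $\P$-null set, it is an $\Fc_t$-measurable kernel. Take $\P':=\P\otimes_\vartheta\nu_\vartheta$. On $\{\vartheta=t\}$, the conditional distribution of $\P'$ given $\Fc_t$ is $\nu_t$. Hence $\E^{\P'}[y_t^{\P'}|\Fc_t]=\Phi_t(\nu_t)$ there.
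\end{proof}

\begin{Lemma}\label{dpp}
The variable $v^*:=\sup_{t\in\mathbb T}|v_t|$ satisfies $\sup_{\P\in\Pc}\|v^*\|_{L^q(\P)}\le C\Theta^{1/p}$. For $\P\in\Pc$ and $s<t$ in $\mathbb T$,
\begin{equation}\label{eqdpp}
\E^\P\big[\Yc^\P_s(t,v_t)\big|\Fc_s\big]\le v_s,\qquad\P\text{-a.s.}
\end{equation}
\end{Lemma}

\begin{proof}
Fix $\P$ and $\lambda>0$, and take $\Fc_t$-measurable $\P$-versions of the $v_t$. Let $\vartheta$ be the first $t\in\mathbb T_k$ with $|v_t|>\lambda$, and $\vartheta=T$ if there is none. Lemma \ref{paste} with $\delta=\lambda/2$ and \eqref{ybound} give
$$(\lambda/2)^p\,\P\Big[\max_{t\in\mathbb T_k}|v_t|>\lambda\Big]\le\E^{\P'}[|y^{\P'}_\vartheta|^p]\le C\Theta.$$
Let $k\to\infty$ and integrate in $\lambda$ to obtain the first claim.

Next, apply Lemma \ref{paste} with $\vartheta=t$. By Proposition \ref{one}(iii), locality and Proposition \ref{one}(ii),
$$y_s^{\P'}=\Yc^\P_s\big(t,\E^{\P'}[y_t^{\P'}|\Fc_t]\big)\ge\Yc^\P_s(t,v_t)-C\delta.$$
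Condition on $\Fc_s$, use \eqref{below} for $\P'$, and let $\delta\to0$.
\end{proof}

\subsection{Regularisation and aggregation}

Define pathwise
$$\widetilde Y_s:=\limsup_{k\to\infty}v_{s+2^{-k}T}\quad(s\in\mathbb T,\ s<T),\qquad
Y_t:=\limsup_{s\in\mathbb T,\ s\downarrow\downarrow t}\widetilde Y_s\quad(t<T),\qquad Y_T:=\xi.$$
The process $Y$ is $\G$-adapted. To study it under a given $\P\in\Pc$, we introduce
$$u^k_s:=\Yc^\P_s(t,v_t)\quad\text{for }t-2^{-k}T\le s<t,\ t\in\mathbb T_k\setminus\{0\},\qquad u_T^k:=\xi.$$

\begin{Proposition}\label{reg}
We have $Y\in\mathbb D^q$, $|Y|\le v^*$ and $L\le Y\le S$, q.s. Under each $\P\in\Pc$, the process $Y$ is a supermartingale off $S$, and $y^\P=u^0\le u^k\uparrow Y$.
\end{Proposition}

\begin{proof}
Fix $\P$.

\emph{Step 1: monotonicity.} Let $s<t<t'$ with $t,t'\in\mathbb T$. By Proposition \ref{one}(ii)--(iii) and \eqref{eqdpp},
$$\Yc_s^\P(t',v_{t'})=\Yc_s^\P\big(t,\E^\P[\Yc_t^\P(t',v_{t'})|\Fc_t]\big)\le\Yc_s^\P(t,v_t).$$
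So the c\`adl\`ag processes $u^k$ increase with $k$. They lie between $L$ and $S$. By Proposition \ref{one}(i), they are dominated by $C\sup_s\E_s[(\Lambda+v^*)^r]^{1/r}$, which is in $L^q(\P)$.

\emph{Step 2: $u^k$ is a supermartingale off $S$.} Let $\theta\le\rho\le\tau^\eps_\theta(u^k)$. We must show $u^k_\theta\ge\Ec_{\theta,\rho}[u^k_\rho]$. By time consistency and locality, we may cut $[\theta,\rho]$ at the points of $\mathbb T_k$ and work on an event of $\Fc^\P_\theta$ on which $t-2^{-k}T\le\theta<\rho\le t$, with $t\in\mathbb T_k$. The process $w:=\Yc^\P(t,v_t)$ coincides with $u^k$ on $[\theta,t)$. Hence $u^k_\theta=w_\theta\ge\Ec_{\theta,\rho}[w_\rho]$. By \eqref{lin},
$$\Ec_{\theta,\rho}[w_\rho]-\Ec_{\theta,\rho}[u^k_\rho]=\E_\theta\big[\Gamma_t\1_{\{\theta<t\le\rho\}}(v_t-u_t^k)\big].$$
For $A\in\Fc^\P_\theta$, the variable $\1_A\Gamma_t\1_{\{\theta<t\le\rho\}}$ is $\Fc^\P_{t-}$-measurable. Also $\E^\P[u^k_t|\Fc_t]\le v_t$, by \eqref{eqdpp} if $t<T$ and trivially if $t=T$. So the right-hand side is non-negative.

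By Lemma \ref{monotone}, $Y^\P:=\lim_ku^k$ is therefore c\`adl\`ag and a supermartingale off $S$.

\emph{Step 3: $Y^\P=Y$.} Let $t\in\mathbb T\setminus\{0\}$. Passing to the limit in $\E^\P[u_t^k|\Fc_t]\le v_t$ gives the first inequality below. For the second, take $k$ with $t\in\mathbb T_k$. Proposition \ref{one}(iv) gives $Y^\P_{t-}\ge u^k_{t-}\ge v_t\wedge S_{t-}$, and $v_t\le S_t$. Thus
\begin{equation}\label{sandwich}
\E^\P[Y^\P_t|\Fc_t]\le v_t\le Y^\P_{t-}+|S_t-S_{t-}|.
\end{equation}
Take $t=s+2^{-k}T$ with $s\in\mathbb T\setminus\{T\}$, and let $k\to\infty$. The right-hand side tends to $Y_s^\P$ by right-continuity. The left-hand side tends a.s.\ to $\E^\P[Y_s^\P|\Fc_s^+]=Y^\P_s$, by dominated convergence for conditional expectations along decreasing $\sigma$-fields (Hunt's lemma). Hence $\widetilde Y_s=Y^\P_s$ a.s.\ for all such $s$, and $Y$ is $\P$-indistinguishable from $Y^\P$. The bound $|Y|\le v^*$ follows from the definition of $Y$, and Lemma \ref{dpp} gives $Y\in\mathbb D^q$.
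\end{proof}

\subsection{Representation and minimum condition}

\begin{Lemma}\label{approx}
For $\P\in\Pc$ and every $\F^+$-stopping time $\theta$,
$$\inf_{\P'\in\Pc_\theta(\P)}\|Y_\theta-y_\theta^{\P'}\|_{L^q(\P)}=0.$$
\end{Lemma}

\begin{proof}
Let $\vartheta$ be the first point of $\mathbb T_k$ strictly after $\theta$, with $\vartheta=T$ if $\theta=T$. This is an $\F$-stopping time, and $\Fc^+_\theta\subset\Fc_\vartheta$. So the measure $\P'$ of Lemma \ref{paste} belongs to $\Pc_\theta(\P)$.

The event $A:=\{\theta<T,\vartheta=t\}$ is in $\Fc_\theta^+$, and $\P'=\P$ on $A\cap\Fc_t$. On $A$ we have
$$y^{\P'}_\theta=\Yc_\theta^{\P'}\big(t,\E^{\P'}[y^{\P'}_t|\Fc_t]\big),\qquad u^k_\theta=\Yc_\theta^\P(t,v_t).$$
The two terminal values differ by at most $\delta$ on $A$. Locality and Proposition \ref{one}(ii) give $|y_\theta^{\P'}-u^k_\theta|\le C\delta$ on $A$. On $\{\theta=T\}$ both variables equal $\xi$. It remains to recall that $u^k_\theta\to Y_\theta$ in $L^q(\P)$.
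\end{proof}

A measure that is nearly optimal at time $t$ may be far from optimal later. In particular, $y^{\P'}$ may reach $L$ well before $Y$ does. In the next proof we switch to a new measure each time this happens.

\begin{Proposition}\label{minimal}
The process $Y$ satisfies the minimum condition \eqref{min}.
\end{Proposition}

\begin{proof}
Fix $\P$, $t$, $\eps$ and $\delta>0$, and put $\sigma:=\sigma^\eps_t(Y)$. The choice $\rho=t$ shows that the left-hand side of \eqref{min} is non-negative. It suffices to find $\P'\in\Pc_t(\P)$ for which the inner essential supremum has arbitrarily small expectation.

\emph{Step 1: switching.} Let $\P_0:=\P$ and $\theta_0:=t$. Given $(\P_j,\theta_j)$, use Lemma \ref{approx} to choose $\P_{j+1}\in\Pc_{\theta_j}(\P_j)$ such that $y^{j+1}:=y^{\P_{j+1}}$ satisfies
$$\|Y_{\theta_j}-y^{j+1}_{\theta_j}\|_{L^q(\P_j)}\le2^{-j-1}\delta.$$
Let $\theta_{j+1}\ge\theta_j$ be an $\F^+$-stopping time that is $\P_{j+1}$-a.s.\ equal to $\sigma\wedge\sigma^{\eps/2}_{\theta_j}(y^{j+1})$. Under $\P_{j+1}$, the process $y^{j+1}$ is an $\Fh$-submartingale on $[\theta_j,\theta_{j+1}]$, we have $y^{j+1}\le Y$, and
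\begin{equation}\label{gap}
Y_{\theta_{j+1}}-y^{j+1}_{\theta_{j+1}}\ge\eps/2\quad\text{on }\{\theta_{j+1}<\sigma\}.
\end{equation}
For $n\ge j$, we have $\P_n=\P_j$ on $\Fc^+_{\theta_j}$. In particular $\P_n\in\Pc_t(\P)$. For an $\F^+$-stopping time $\rho\ge t$, locality shows that
$$X_j(\rho):=\Ec^{\P_n}_{t,\rho\wedge\theta_j}[Y_{\rho\wedge\theta_j}]$$
does not depend on $n\ge j$. Note that $X_0(\rho)=Y_t$.

\emph{Step 2: a switch costs little.} Under $\P_{j+1}$, consider $\Ec_{\rho\wedge\theta_j,\rho\wedge\theta_{j+1}}[Y_{\rho\wedge\theta_{j+1}}]$. It equals $Y_\rho$ on $\{\rho\le\theta_j\}$. On $\{\rho>\theta_j\}$ it is at least $y^{j+1}_{\theta_j}$, by $Y\ge y^{j+1}$ and the submartingale property. Applying $\Ec_{t,\rho\wedge\theta_j}$ and \eqref{lip}, we get
\begin{equation}\label{cost}
X_{j+1}(\rho)\ge X_j(\rho)-e_j,\qquad e_j:=C\,\E_t^{\P_j}\big[|Y_{\theta_j}-y^{j+1}_{\theta_j}|^q\big]^{1/q}.
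\end{equation}
The variables $e_j$ do not depend on $\rho$, and $\sum_j\E^\P[e_j]\le C\delta$.

\emph{Step 3: a switch before $\sigma$ yields a gain.} Take $\rho=T$. By \eqref{lin}, \eqref{gap} and the submartingale property, we have under $\P_{j+1}$
\begin{align*}
X_{j+1}(T)&\ge\Ec_{t,\theta_{j+1}}[y^{j+1}_{\theta_{j+1}}]+\frac\eps2\,\E_t\big[\Gamma_{\theta_{j+1}}\1_{\{\theta_{j+1}<\sigma\}}\big]\\
&\ge X_j(T)-e_j+\frac\eps2\,\E_t\big[\Gamma_{\theta_{j+1}}\1_{\{\theta_{j+1}<\sigma\}}\big].
\end{align*}
Put $\gamma_j:=\P_j[\theta_j<\sigma]$. The Cauchy--Schwarz inequality and the bound on $\Gamma^{-1}$ give
$$\gamma_{j+1}^2\le C\,\E^{\P_{j+1}}\big[\Gamma_{\theta_{j+1}}\1_{\{\theta_{j+1}<\sigma\}}\big].$$
By \eqref{lip} and Lemma \ref{dpp}, $\E^\P[|X_j(T)|]\le C\Theta^{1/p}$ for all $j$. Taking expectations and summing over $j$,
$$\eps\sum_{j\ge1}\gamma_j^2\le C(\Theta^{1/p}+\delta).$$
Hence $\gamma_j\to0$.

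\emph{Step 4: conclusion.} Work under $\P_n$. Let $\rho$ be an $\F^+$-stopping time with $t\le\rho\le\sigma$ a.s. The variables $\Ec_{\rho\wedge\theta_n,\rho}[Y_\rho]$ and $Y_{\rho\wedge\theta_n}$ coincide outside $\{\theta_n<\sigma\}$. On that event they differ by at most $C\,\E_{\theta_n}[(v^*+\Lambda)^r]^{1/r}$. By \eqref{lip} and \eqref{cost},
$$Y_t-\Ec^{\P_n}_{t,\rho}[Y_\rho]\le\sum_{j<n}e_j+C\,\E^{\P_n}_t\big[(v^*+\Lambda)^r\1_{\{\theta_n<\sigma\}}\big]^{1/r}.$$
The right-hand side does not depend on $\rho$. By H\"older's inequality and Lemma \ref{dpp}, its expectation is at most $C\delta+C\Theta^{1/p}\gamma_n^{1/r-1/q}$. Let $n\to\infty$, then $\delta\to0$.
\end{proof}

\subsection{Main result}

\begin{Theorem}\label{main}
Let Assumptions \ref{aP}, \ref{aF} and \ref{aO} hold.

{\rm 1)} The 2DRBSDE has a solution $(Y,Z)$. The process $Y$ is unique, and $Z$ is unique on $\{Y_-<S_-\}$. For every $q\in(1,p)$, $\|Y\|_{\mathbb D^q}\le C\Theta^{1/p}$. For every $\P\in\Pc$ and every $\F^+$-stopping time $\theta$,
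\begin{equation}\label{rep}
Y_\theta=\esssup_{\P'\in\Pc_\theta(\P)}y_\theta^{\P'},\qquad\P\text{-a.s.}
\end{equation}

{\rm 2)} Suppose in addition that, for some $q\in(1,p)$ and under each $\P\in\Pc$, the obstacle $S$ has the integrability and decomposition required of $H$ in Theorem \ref{semimart}. Then a single process $Z$ satisfies the global equation \eqref{global} under all $\P\in\Pc$, and the estimate of Theorem \ref{semimart} holds.
\end{Theorem}

\begin{proof}
Uniqueness is Theorem \ref{uniq}. The process $Y$ constructed above satisfies conditions (i) and (iii) of Definition \ref{def}, by Propositions \ref{reg} and \ref{minimal}. The norm bound follows from Lemma \ref{dpp}. Formula \eqref{rep} follows from $y^{\P'}\le Y$ and Lemma \ref{approx}. By Proposition \ref{reg} and (B3), the equation in (ii) holds, with an integrand that may a priori depend on $\P$, $\theta$ and $\eps$.

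To aggregate these integrands, enumerate the intervals $I_m=\,]t,\tau_t^{1/n}(Y)]$, where $t\in\mathbb T$ and $n\ge1$. The process $Y_{(\cdot\vee t)\wedge\tau_t^{1/n}(Y)}$ is a c\`adl\`ag semimartingale under every $\P\in\Pc$. By Karandikar's pathwise integration \cite{Ka}, its covariation with $B$ has a $\G$-adapted continuous version $Q^m$ common to all $\P$. Put
$$Z^m_s:=\ah_s^{-1}\lim_{l\to\infty}l\,\big(Q^m_s-Q^m_{(s-1/l)\vee0}\big)$$
where this is defined, and $Z^m_s:=0$ elsewhere. Let $Z:=Z^m$ on $I_m\setminus\bigcup_{l<m}I_l$, and $Z:=0$ outside $\bigcup_mI_m$. This process is $\G$-predictable.

Each integrand supplied by (B3) equals $\ah^{-1}d[Y,B]/ds$ on its own interval. So it agrees a.e.\ with $Z^m$ on the intersection of that interval with $I_m$. By Remark \ref{cover}, the $I_m$ cover the interval, and (ii) holds with $Z$.

For 2), apply Theorem \ref{semimart} with $H=S$. Then $Y$ is a semimartingale under every $\P$, and $Z$ is obtained in the same way from $[Y,B]$ on $[0,T]$.
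\end{proof}

\begin{Remark}
The solution of \cite{MPP,Cor} also satisfies \eqref{rep}, so the two solutions agree whenever both theories apply. In case 2), if every $\P$ has the martingale representation property, then $M^\P=0$. The family $(V^\P)$ is then aggregated as soon as $\int Z\cdot dB$ is, which holds under the set-theoretic hypotheses in the second part of the main theorem of \cite{MPP}.
\end{Remark}

\subsection{Two examples}

It is asserted in \cite{MPP}, without proof, that the semimartingale hypothesis cannot be moved from $S$ to $L$. The following example confirms this, and shows that the local form of Definition \ref{def}(ii) is unavoidable. It is related to the failure of norm estimates for $G$-submartingales noted by Pham and Zhang \cite{PZ}.

\begin{Proposition}\label{example}
Let $d=1$, $F=0$ and $L=-2$, and let $\Pc(t,\omega)$ be defined by $\ah\in[1,2]$, in the weak or the strong formulation. There are $\xi$ and $S$, bounded by $1$ and uniformly continuous in $\omega$, with $S$ continuous in $t$, such that $Y$ is not a semimartingale under the law $\mathbb Q\in\Pc$ of $\sqrt2$ times a Brownian motion.
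\end{Proposition}

\begin{proof}
Let $\mathbb W_{t,\omega}\in\Pc(t,\omega)$ continue $\omega$ after time $t$ by a standard Brownian motion. For $k\ge1$, let $[a_k,b_k]:=[T(1-2^{1-k}),T(1-2^{-k})]$ and $\lambda_k:=8^k\pi/(b_k-a_k)$. Let $s_0<\dots<s_{8^k}$ be the uniform subdivision of $[a_k,b_k]$. Divide each of its intervals into $N$ equal parts. Let $Q_m$ be the sum of the terms $(\Delta B)^2\wedge1$ over the increments $\Delta B$ of this finer subdivision that lie in $[a_k,s_m]$. Put
$$\xi^k:=\cos\big(\lambda_k(Q_{8^k}-(b_k-a_k))\big),\qquad S^k_t(\omega):=\E^{\mathbb W_{t,\omega}}[\xi^k].$$
The function $\xi^k$ is Lipschitz in $\omega$, and $S^k$ is constant in time before $a_k$ and after $b_k$. As $N\to\infty$,
$$\big|S^k_{s_m}-\cos\big(\lambda_k(Q_m-(s_m-a_k))\big)\big|\le\lambda_k\,\E^{\mathbb W_{0,0}}\big[|Q_{8^k}-Q_m-(b_k-s_m)|\big]\longrightarrow0.$$
Under $\mathbb Q$, we have $Q_m\to2(s_m-a_k)$ in probability, so $S^k_{s_m}\to(-1)^m$. Choose $N=N_k$ so that, with $\mathbb Q$-probability at least $1/2$, $|S^k_{s_m}-(-1)^m|\le1/2$ for all $m$.

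Let $\xi:=\sum_k2^{-k}\xi^k$ and $S:=\sum_k2^{-k}S^k$. These have the stated regularity. Under $\mathbb W_{t,\omega}$, the process $S$ is a martingale on $[t,T]$ ending at $\xi$, so $y^{\mathbb W_{t,\omega}}=S$. Hence $v=S$ and $Y=S$. With $\mathbb Q$-probability at least $1/2$,
$$\sum_{m<8^k}(S_{s_{m+1}}-S_{s_m})^2\ge8^k4^{-k}=2^k.$$
The left-hand side equals $S_{b_k}^2-S_{a_k}^2-2\int h^kdS$ for a simple predictable $h^k$ with $|h^k|\le1$. If $S$ were a $\mathbb Q$-semimartingale, these variables would be bounded in probability, which is a contradiction.
\end{proof}

\begin{Remark}
Even when $S$ is a semimartingale, \eqref{min} cannot be replaced by a Skorokhod condition on the increasing part of $V^\P$. Take $d=1$, $F=0$ and $\ah\in\{1,3\}$. Put
$$x_t:=\int_0^t\big((\ah_s\vee1)\wedge3-2\big)ds,\qquad S:=-|x|,\qquad\xi:=S_T,\qquad L:=-T-1.$$
Alternating rapidly between the two volatilities keeps $x$ almost constant, so $Y=S$ and $V^\P=|x|$. This process has total variation $T$ and ends at a non-negative value, so its positive variation $V^{\P,+}_T$ is at least $T/2$. Therefore $\E^\P[\int_0^T(Y-L)dV^{\P,+}]\ge T/2$ for every $\P\in\Pc$.
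\end{Remark}

\section{Applications: game options and Dynkin games}\label{s5}

In this section, assume also that $\sup|L|+\sup|S|\in L^p(\P)$ for each $\P\in\Pc$. If the seller stops at $\tau$ and the buyer at $\sigma$, the seller pays
$$R(\tau,\sigma):=S_\tau\1_{\{\tau<\sigma\}}+L_\sigma\1_{\{\sigma\le\tau,\,\sigma<T\}}+\xi\1_{\{\tau\wedge\sigma=T\}}.$$
Let $U$ be c\`adl\`ag with $L\le U\le S$ and $U_T=\xi$. Inspecting the cases, we have for all $\tau,\sigma\ge t$
\begin{equation}\label{pay}
R(\tau_t^\eps(U),\sigma)\le U_{\tau_t^\eps(U)\wedge\sigma}+\eps,\qquad R(\tau,\sigma_t^\eps(U))\ge U_{\tau\wedge\sigma_t^\eps(U)}-\eps.
\end{equation}
These inequalities remain true if ties are paid any amount between $L$ and $S$.

\subsection{Game options}

Fix $q\in(1,p)$. A hedge consists of a capital $x\in\mathbb R$, a cancellation time $\tau\in\Tc_0$, and a $\G$-predictable process $\pi$ belonging to $\mathbb H^q(\P)$ for every $\P\in\Pc$. Under $\P$, its wealth solves
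$$X_s=x-\int_0^s\Fh_u(X_u,\pi_u)du+\int_0^s\pi_u\cdot dB_u.$$
It is a \emph{superhedge} if, for every $\P\in\Pc$, $\P$-a.s.\ $X_{\tau\wedge s}\ge R(\tau,s)$ for all $s\in[0,T]$.

\begin{Theorem}\label{hedge}
Suppose that every $\P\in\Pc$ has the martingale representation property and that $\Fc_0^\P$ is trivial, as is the case in \cite{MPP}. Then the infimum of the capitals of superhedges is $v_0=\sup_{\P\in\Pc}y_0^\P$.
\end{Theorem}

\begin{proof}
Consider a superhedge and $\P\in\Pc$, and put $\sigma:=\sigma_0^\eps(y^\P)$. The wealth solves the BSDE with generator $\Fh$. By \eqref{pay} and the submartingale property of $y^\P$,
$$x=\Ec^\P_{0,\tau\wedge\sigma}[X_{\tau\wedge\sigma}]\ge\Ec^\P_{0,\tau\wedge\sigma}[y^\P_{\tau\wedge\sigma}-\eps]\ge y_0^\P-C\eps.$$
Hence $x\ge v_0$.

Conversely, take $x:=v_0+e^{\mu T}\eps$, $\tau:=\tau_0^\eps(Y)$ and $\pi:=Z\1_{]0,\tau]}$. Under each $\P$, we have $Y_0\le v_0$ by \eqref{rep}, and $M=0$ in Definition \ref{def}(ii). So on $[0,\tau]$,
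$$d(X-Y)=\alpha(X-Y)ds+dK,\qquad|\alpha|\le\mu.$$
It follows that $X-Y\ge\eps$ on $[0,\tau]$. By \eqref{pay}, $(x,\tau,\pi)$ is a superhedge.
\end{proof}

\subsection{Dynkin games under uncertainty}

Put $J_t^{\P'}(\tau,\sigma):=\Ec^{\P'}_{t,\tau\wedge\sigma}[R(\tau,\sigma)]$.

\begin{Theorem}\label{game}
For all $t\in[0,T]$ and $\P\in\Pc$, we have $\P$-a.s.
$$Y_t=\essinf_{\tau\in\Tc_t}\ \esssup_{\sigma\in\Tc_t}\ \esssup_{\P'\in\Pc_t(\P)}J_t^{\P'}(\tau,\sigma)
=\esssup_{\sigma\in\Tc_t}\ \esssup_{\P'\in\Pc_t(\P)}\ \essinf_{\tau\in\Tc_t}J_t^{\P'}(\tau,\sigma).$$
Every other order of the three operations also gives $Y_t$. The times $\tau_t^\eps(Y)$ and $\sigma_t^\eps(Y)$, which do not depend on the measure, are $C\eps$-optimal.
\end{Theorem}

\begin{proof}
By \eqref{pay} and Definition \ref{def}(ii), $J_t^{\P'}(\tau_t^\eps(Y),\sigma)\le Y_t+C\eps$ for all $\sigma$ and $\P'$. By \eqref{pay} and \eqref{min},
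$$\esssup_{\P'\in\Pc_t(\P)}\ \essinf_{\tau\in\Tc_t}J_t^{\P'}(\tau,\sigma_t^\eps(Y))\ge Y_t-C\eps.$$
So the first iterated expression in the statement is at most $Y_t$, and the second is at least $Y_t$. The first always dominates the second, and every other order lies between them.
\end{proof}

\begin{Remark}
If $\Fh=g$ does not depend on $(y,z)$, then $J_t^{\P'}(\tau,\sigma)=\E_t^{\P'}[\int_t^{\tau\wedge\sigma}g_sds+R(\tau,\sigma)]$. Theorem \ref{game} then gives the first min-max identity assumed in \cite[Section 5.2]{MPP}, for $\G$-stopping times. Our assumptions are invariant under the change
$$(\xi,F(y,z),L,S)\longmapsto(-\xi,-F(-y,-z),-S,-L),$$
and the convention on ties plays no role in \eqref{pay}. Applying the theorem to the transformed data gives the second identity, in which the measure is chosen against the buyer.
\end{Remark}

\appendix
\section{Supermartingales off an obstacle}

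We fix $\P$ and $q\in(1,p]$. The lemmas hold on any deterministic time interval, and each has a symmetric version for submartingales off $L$.

\subsection{Comparison and monotone limits}

\begin{Lemma}\label{comp}
Let $U\le S$ be a submartingale off $L$, and let $U'\ge L$ be a supermartingale off $S$. Then, for $1<r\le q$,
$$(U_\theta-U'_\theta)^+\le C\,\E_\theta[((U_T-U'_T)^+)^r]^{1/r}.$$
\end{Lemma}

\begin{proof}
Let $\rho:=\sigma_\theta^\eps(U)\wedge\tau_\theta^\eps(U')$. Then $U_\theta-U'_\theta\le\Ec_{\theta,\rho}[U_\rho]-\Ec_{\theta,\rho}[U'_\rho]$, and $U_\rho\le U'_\rho+\eps$ on $\{\rho<T\}$. Use \eqref{lin} and let $\eps\to0$.
\end{proof}

\begin{Lemma}\label{wedge}
Let $U$ be a supermartingale off $S$, and let $g\le\Fh$ be a generator. Let $H$ be a c\`adl\`ag $g$-supermartingale on $[\theta_0,\rho_0]$ with $H\le S$ on $[\theta_0,\rho_0)$. Then $U\wedge H$ is a $g$-supermartingale on $[\theta_0,\rho_0]$.
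\end{Lemma}

\begin{proof}
Let $\theta_0\le\theta\le\rho\le\rho_0$ and $X:=\Ec^g_{\cdot,\rho}[U_\rho\wedge H_\rho]$. Then $X\le H$ on $[\theta,\rho]$. Put $\tau:=\rho\wedge\tau_\theta^\eps(U)$. On $\{\tau=\rho\}$ we have $U_\tau\ge X_\tau$. On $\{\tau<\rho\}$ we have
$$U_\tau\ge S_\tau-\eps\ge H_\tau-\eps\ge X_\tau-\eps.$$
Hence $U_\theta\ge\Ec_{\theta,\tau}[U_\tau]\ge\Ec^g_{\theta,\tau}[X_\tau-\eps]$. By \eqref{lin}, the last term is at least $X_\theta$ minus a constant multiple of $\eps$. Letting $\eps\to0$ gives $U_\theta\wedge H_\theta\ge X_\theta$.
\end{proof}

\begin{Lemma}\label{monotone}
Let $U^k\le S$ be a non-decreasing sequence of supermartingales off $S$, with $\sup_{k,s}|U^k_s|\in L^q$. Then $U:=\lim_kU^k$ is c\`adl\`ag and is a supermartingale off $S$.
\end{Lemma}

\begin{proof}
Let $g(y,z):=-|\Fh^0|-\mu(|y|+|\ah^{1/2}z|)$, so that $g\le\Fh\wedge0$. Fix $\eps>0$. Put $\theta_0:=0$ and
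$$\theta_{j+1}:=\inf\{s>\theta_j:|S_s-S_{\theta_j}|>\eps\}\wedge T.$$
Since $S$ is c\`adl\`ag, $\theta_j=T$ for large $j$ on every path.

For $n\in\mathbb N$, the variable $c:=(S_{\theta_j}-\eps)\wedge n$ is in $L^q$. As a constant process, it is a $g$-supermartingale on $[\theta_j,\theta_{j+1}]$, and it lies below $S$ on $[\theta_j,\theta_{j+1})$. By Lemma \ref{wedge}, $U^k\wedge c$ is a $g$-supermartingale on $[\theta_j,\theta_{j+1}]$. By dominated convergence, so is $U\wedge c$.

By (B3), $U\wedge c$ has left and right limits on this interval, and it dominates its right limits. As an increasing limit of right-continuous processes, it is also lower semicontinuous from the right. Hence it is c\`adl\`ag. When $n\ge S_{\theta_j}$, we have $0\le U-U\wedge c\le2\eps$ on $[\theta_j,\theta_{j+1})$. So almost every path of $U$ is a uniform limit of c\`adl\`ag functions, and is c\`adl\`ag.

Finally, $\tau_\theta^\eps(U)\le\tau_\theta^\eps(U^k)$ for every $k$. The supermartingale inequalities for $U^k$ on $[\theta,\tau^\eps_\theta(U)]$ pass to the limit by \eqref{lip}.
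\end{proof}

\subsection{Proof of Proposition \ref{one}}

Uniqueness and (ii) follow from Lemma \ref{comp}.

\emph{Step 1: penalisation.} With terminal value $\eta$ at time $t$, let $\overline y^n$ solve the BSDE reflected from below on $L$, with generator $\Fh-n(y-S)^+$. Let $\underline y^n$ solve the BSDE reflected from above on $S$, with generator $\Fh+n(L-y)^+$. Both exist by (B1).

A solution reflected on $L$ solves the non-reflected equation until it comes within $\eps$ of $L$. By \eqref{lin}, it is therefore the smallest c\`adl\`ag supermartingale, for its generator, that dominates $L$ and its terminal value. This gives $\overline y^{n+1}\le\overline y^n$. Since $\overline y^n\ge L$, it is also a supermartingale for the generator of $y^n$, so $y^n\le\overline y^n$. By symmetry,
$$\underline y^0\le\underline y^n\le y^n\le\overline y^n\le\overline y^0,$$
and $\underline y^n$ increases with $n$. Stopping $\overline y^0$ at $\sigma_s^\eps(\overline y^0)$ and using \eqref{lip} gives $\overline y^0_s\le C\,\E_s[(\Lambda+|\eta|)^r]^{1/r}$. The symmetric bound holds for $\underline y^0$, which proves the estimate in (i).

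Each $\underline y^n$ is a supermartingale off $S$ lying below $S$. By Lemma \ref{monotone}, so is the c\`adl\`ag process $\underline y:=\lim\underline y^n$. Symmetrically, $\overline y:=\lim\overline y^n$ is a c\`adl\`ag submartingale off $L$ lying above $L$.

\emph{Step 2: $\overline y\le S$.} Fix $s<t$ and $\eps>0$, and let
$$\rho_n:=\inf\{u\ge s:\overline y^n_u<S_u+\eps\}\wedge t.$$
This sequence is non-increasing. The reflection of $\overline y^n$ does not act on $]s,\rho_n]$, and its penalty is at least $n\eps$ on $[s,\rho_n)$. Apply \eqref{lin} with the generator $\Fh$, counting the penalty as part of $V$. It gives
$$n\eps\,\E\Big[\int_s^{\rho_n}\Gamma^n_udu\Big]\le\E\big[\Ec_{s,\rho_n}[\overline y^n_{\rho_n}]-\overline y^n_s\big].$$
The right-hand side is bounded in $n$, and so are the moments of $1/\Gamma^n$. By the Cauchy--Schwarz inequality, $\E[\rho_n-s]\to0$, so $\rho_n\downarrow s$ a.s. Now $\overline y_{\rho_n}\le\overline y^n_{\rho_n}\le S_{\rho_n}+\eps$, and right-continuity gives $\overline y_s\le S_s+\eps$. Hence $\overline y\le S$, and symmetrically $\underline y\ge L$.

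Lemma \ref{comp} now gives $\overline y\le\underline y$. So the two limits coincide, which proves existence and (i).

\emph{Step 3: properties (iii) and (iv).} By uniqueness, $\Yc^\P(t,\eta)=\Yc^\P(u,\eta')$ on $[0,u]$, where $\eta':=\Yc^\P_u(t,\eta)$. The process equal to $0$ before $u$ and to $\eta'-\E[\eta'|\Fc_u]$ from $u$ on is a martingale orthogonal to $B$. So replacing $\eta'$ by $\E[\eta'|\Fc_u]$ does not change the penalised solutions on $[0,u)$. This conditional expectation still lies between $L_u$ and $S_u$, and (iii) follows from (i).

For (iv), write $\eta-\underline y^0_{t-}=\Delta M_t+\Delta K_t$, where $K$ is the predictable reflecting process of $\underline y^0$. All terms other than $\Delta M_t$ are $\Fc^\P_{t-}$-measurable, so $\Delta M_t=0$. By the Skorokhod condition, either $\underline y^0_{t-}=\eta$ or $\underline y^0_{t-}=S_{t-}$. Since $\Yc^\P(t,\eta)\ge\underline y^0$, this proves (iv).\qed

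\end{document}
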